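# QBF and Treedepth: Tractability with Unbounded Alternation, at a Cost Beyond Peano Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evaluating a quantified Boolean formula (QSAT) is PSPACE-complete on primal graphs of constant treewidth, but fixed-parameter tractable (fpt) in the vertex cover number. Fichte, Ganian, Hecher, Slivovsky and Ordyniak asked how far tractability extends towards treedepth when the quantifier depth is unbounded.

We prove that QSAT is fpt in the primal treedepth whenever deleting a few variables leaves components that each have a few universal variables followed by existential ones. The components may be interleaved arbitrarily in the prefix. As a consequence, QSAT is fpt in the deletion distance to components of size two, with no condition on the prefix.

Our algorithm rests on a well-quasi-ordering, and its parameter dependence is enormous. We prove that this is unavoidable. Unless P = PSPACE, no algorithm for this problem has a parameter dependence that is provably total in Peano arithmetic. Even for components of bounded size, no primitive recursive dependence is possible. The lower bound comes from a self-reduction that plays the Hydra game backwards.

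## I. Introduction

The evaluation problem for quantified Boolean formulas is the canonical PSPACE-complete problem [1]. Structural restrictions that make SAT easy help much less here. For formulas in conjunctive normal form (CNF), QSAT is fpt in the primal treewidth plus the quantifier depth [2]. The dependence is a tower of exponentials, which is necessary under standard assumptions [3], [4]. Without a bound on the quantifier depth, constant pathwidth already gives PSPACE-completeness [5], and so do constant-size backdoors to tractable classes [6].

Several approaches recover tractability for unbounded depth. One aligns the decomposition with the prefix, as in prefix pathwidth [7] and bilateral treewidth [8]. Another restricts the graph severely: QSAT is fpt in the vertex cover number [9].

Fichte, Ganian, Hecher, Slivovsky and Ordyniak [10] studied the range between vertex cover number and treewidth. They proved tower lower bounds for the treedepth of the incidence graph, and asked whether QSAT is fpt in the treedepth of the primal graph. Towards a positive answer, they considered small sets of variables whose deletion leaves small components. They obtained fpt algorithms in three cases:

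- every component has at most one existential variable, and it comes first;
- only one variable is deleted;
- every kind of component occurs many times.

We treat the opposite quantifier pattern, replace bounded size by bounded treedepth, and show that the resulting complexity lies far above any tower of exponentials.

### A. Overview of Contributions

Let $G_Q$ be the primal graph of a formula $Q$ in CNF. A set of variables has *type* $\forall^{\le a}\exists^*$ if it contains at most $a$ universal variables and these precede all of its existential variables. A *deletion set into type* $\forall^{\le a}\exists^*$ is a set $X$ of variables such that every component of $G_Q-X$ has this type. Nothing is assumed about the position of $X$ in the prefix, or about the relative order of different components.

**1. Tractability for Treedepth.**

**Theorem I.1.** *QSAT on CNFs is fpt parameterized by $k+a+\mathsf{td}(G_Q)$, where $k$ is the size of a smallest deletion set into type $\forall^{\le a}\exists^*$.*

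A $c$-deletion set is a set whose removal leaves components with at most $c$ variables.

**Corollary I.2.** *QSAT on CNFs is fpt parameterized by (a) $k+c$, where $k$ is the size of a smallest $c$-deletion set into components of type $\forall^*\exists^*$; and (b) the size of a smallest $2$-deletion set.*

The parameter in (b) depends on the graph alone and is strictly more general than the vertex cover number.

**2. Lower Bounds Beyond Peano Arithmetic.** Call a function *provably total* if Peano arithmetic (PA) proves that some program computing it halts on all inputs. Towers of exponentials and Ackermann's function are provably total.

**Theorem I.3.** *Assume $\mathrm{P}\neq\mathrm{PSPACE}$. Consider CNF instances $Q$ given with a deletion set $X$ of size $k$ into type $\forall^{\le1}\exists^*$.*

*(a) For every provably total $f$ there is a constant $d$ such that QSAT cannot be solved in time $f(k)\cdot\mathrm{poly}(\|Q\|)$, even if $\mathsf{td}(G_Q-X)\le d$.*

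*(b) For every primitive recursive $f$ there is a constant $c$ such that QSAT cannot be solved in time $f(k)\cdot\mathrm{poly}(\|Q\|)$, even if $X$ is a $c$-deletion set.*

Thus the problem of Theorem I.1 is fpt, yet no fpt algorithm for it has a provably total parameter dependence. Part (a) is sharp: for fixed $a$ and $d$, the dependence of our algorithm on $k$ is provably total (Remark V.5).

Non-elementary lower bounds are known for fpt problems, notably for Courcelle's theorem [11]. We know of no earlier restriction of a standard PSPACE problem that is fpt and has a lower bound of the present strength. The table summarizes the results, with $k=|X|$.

| Components of $G_Q-X$ | Parameter | Complexity | Ref. |
|---|---|---|---|
| one variable | $k$ | fpt | [9] |
| size $\le c$, type $\exists^{\le1}\forall^*$ | $k+c$ | fpt | [10] |
| size $\le2$, any type | $k$ | fpt | Cor. I.2 |
| size $\le c$, type $\forall^*\exists^*$ | $k+c$ | fpt, no primitive recursive bound | Cor. I.2, Thm. I.3 |
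| treedepth $\le d$, type $\forall^{\le a}\exists^*$ | $k+a+d$ | fpt, no provably total bound | Thms. I.1, I.3 |

Our lower bounds carry over to primal treedepth and $c$-deletion sets without any condition on types. This paper does not decide whether those unrestricted problems are fpt.

### B. Approach and Techniques

The self-reductions of [3], [4], [5], [10] let the universal player select a clause, which is then checked through pointers. We use the same idea, but store each pointer in the *positions* of constantly many variables in the prefix. This yields one operation, *folding*, which replaces many isomorphic branches of a decomposition pattern by a single slightly larger branch. Folding reverses a move of the Hydra game of Kirby and Paris [12]. We apply it backwards along a Hardy computation.

For the algorithm, we show that the existential player needs to watch only boundedly many components. She runs a winning strategy against an imagined opponent and copies moves between comparable components. Comparable components exist by Higman's lemma, and the bound comes from controlled sequences, a standard tool in verification [13]. One step builds on the observation of [10] that many similar components let the universal player use many counter-strategies at once.

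## II. Preliminaries

Statements marked ($\star$) are proved in the appendix. We write $[n]=\{1,\dots,n\}$, $\mathsf{tow}(0,x)=x$ and $\mathsf{tow}(j+1,x)=2^{\mathsf{tow}(j,x)}$.

*Formulas and Games.* A prefix is a linear order on the variables with a quantifier for each. The players Eloise and Abelard assign the existential and universal variables, respectively, in this order. A *strategy* gives each existential variable a function of the earlier universal variables. A formula is true iff Eloise has a winning strategy. A *cut* splits the prefix into an initial and a final segment. We write $Q[\beta]$ for $Q$ under a partial assignment $\beta$.

*Graphs.* The primal graph joins variables that share a clause. An *elimination forest* of a graph is a rooted forest on its vertices in which adjacent vertices lie on a common branch. The treedepth $\mathsf{td}$ is the least height of such a forest. It is computable in fpt time [14]. SAT is fpt in the primal treewidth, and hence in the primal treedepth [15].

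*Ordinals.* Every $\alpha<\varepsilon_0$ has a Cantor normal form $\omega^{\beta_1}+\dots+\omega^{\beta_r}$ with $\beta_1\ge\dots\ge\beta_r$. Its *coefficients* are the multiplicities of equal terms, here and recursively in the exponents. For limit ordinals put
$$(\gamma+\omega^{\beta+1})[x]=\gamma+\omega^\beta\cdot x,\qquad(\gamma+\omega^\lambda)[x]=\gamma+\omega^{\lambda[x]}\quad(\lambda\text{ a limit}).$$
The *Hardy computation* from $(\alpha,x)$ applies *successor steps* $(\gamma+1,z)\to(\gamma,z+1)$ and *limit steps* $(\lambda,z)\to(\lambda[z],z)$. We call $z$ the *counter*. The computation ends in $(0,H_\alpha(x))$.

**Proposition II.1** (see [16]). *Every provably total function is eventually dominated by $H_\alpha$ for some $\alpha<\varepsilon_0$. Every primitive recursive function is eventually dominated by $H_{\omega^r}$ for some $r\in\mathbb N$.*

*Well-Quasi-Orders.* A quasi-order is a *wqo* if every infinite sequence has an infinite ascending subsequence. Finite products of wqos are wqos. By Higman's lemma [17], so are the finite subsets of a wqo, where $A\preceq B$ if every element of $A$ lies below some element of $B$.

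## III. Layouts and Folding

Our reductions work on formulas that carry their decomposition with them.

A *shape* is a finite rooted tree whose vertices we call *sorts*. Its root is not a leaf, and every non-leaf sort has exactly three leaves among its children. The smallest shape, a root with three leaves, is denoted $T(0)$. The *capacity* of a sort $s$ with $\deg s$ children is $\mathrm{cap}(s)=14(1+\deg s)$.

**Definition III.1 (Layout).** A *layout of shape $T$* is a finite rooted tree of *nodes*. Each node has a sort and its own set of variables, and there is a prefix on all these variables. The root has the root sort, and the children of a node of sort $s$ have child sorts of $s$. Any number of children, including zero, may have the same sort.

Each non-root sort $s$ has $\mathrm{cap}(s)$ bits called its *signals*. A *port* is a pair of bits $(\mathit{on},\mathit{data})$. Every node computes a bit *valid* and one port for each of its child sorts, as follows.

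- The root uses a Boolean circuit of fan-in two on its own variables. This circuit also computes all signals. Its size, including inputs, is the *cost* of the layout.
- A non-root node of sort $s$ has at most $\mathrm{cap}(s)$ variables. It uses an arbitrary table on these variables and on its *inputs*. The inputs are the signals of $s$ and the port that its parent computes for $s$.

A node is *active* if all ports on the path leading to it have $\mathit{on}=1$. An assignment is *accepted* if all active nodes are valid. The layout is *true* if Eloise can force an accepted assignment. It is *regular* if, for each child of the root, the variables in its subtree have type $\forall^{\le1}\exists^*$.

Every QBF is a regular layout of any shape, with the root as its only node. In the other direction we have the following.

**Lemma III.2 ($\star$).** *For each shape $T$ there is a constant $d$ with the following property. A regular layout of shape $T$ and cost $M$ can be turned in polynomial time into an equivalent CNF instance $Q$, together with a deletion set $X$ into type $\forall^{\le1}\exists^*$, such that $|X|=O(M+|T|)$ and $\mathsf{td}(G_Q-X)\le d$. If all non-root nodes are children of the root, then $X$ is a $d$-deletion set.*

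### A. Addressing by Position

Suppose that Abelard has selected a digit $\delta\in[n]$, and that we have a set of *listeners*, each with an address in $[n]$. Give each listener two existential variables, its first and second *guess*. Append the following to the prefix.

1. For $i=1,\dots,n$: the first guesses of the listeners with address $i$, then a universal variable $P_i$.
2. For $i=n,\dots,1$: the second guesses of the listeners with address $i$, then a universal variable $P'_i$.

The *clock bits* are $P_\delta$ and $P'_\delta$. A listener *escapes* if its first guess equals $P_\delta$ or its second guess equals $P'_\delta$. Otherwise it is *caught*.

For addresses with several digits we use one such segment per digit, and a listener escapes if it escapes in some segment. We call the whole construction a *selector*.

**Lemma III.3.** *Eloise can ensure that all listeners whose address is not the selected one escape. Abelard can catch any one listener of his choice that has the selected address.*

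*Proof.* Consider one digit. If $i>\delta$, the first guess comes after $P_\delta$. If $i<\delta$, the second guess comes after $P'_\delta$. In both cases Eloise copies the clock bit. If $i=\delta$, each guess precedes its clock bit, and Abelard plays the opposite value. ∎

Abelard selects a digit with $n$ universal variables: it is the position of the first $1$, or $n$ if there is none. Decoding the digit into unary and computing the clock bits takes $O(n)$ gates.

### B. The Folding Reduction

Let $s$ be a non-leaf sort of $T$. Let $s_1,\dots,s_m$ be children of $s$ whose subtrees are all isomorphic to a shape $S$. We allow $m=0$, and then take $S=T(0)$. Let $S^+$ be $S$ with one more subtree $T(0)$ attached to its root. *Folding at $s$* replaces the $m$ subtrees by one copy of $S^+$, whose root we call $s^+$. Let $T'$ be the resulting shape.

**Lemma III.4 (Folding).** *There is a constant $\kappa$ such that a regular layout of shape $T$ and cost $M$ can be turned into an equivalent regular layout of shape $T'$ with the following properties.*

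*(i) If $s$ is the root, the new cost is at most $\kappa(\sqrt M+|T|)$. Only $O(M+|T|)$ nodes are added, all as children of the root.*

*(ii) Otherwise, the new cost is at most $M+2^{\kappa|T|}$, and the number of nodes grows by a factor of at most $2^{\kappa|T|}$.*

*The time needed is polynomial in the sizes of the two layouts.*

*Proof.* Let $s_{m+1},s_{m+2},s_{m+3}$ be the leaf children of $s$ in $T$. Call $s_1,\dots,s_{m+3}$ the *folded* sorts and the other children of $s$ the *bystanders*. Let $w_1,w_2,w_3$ be the leaf children of $s$ in $T'$. All new variables are appended to the old prefix, in three phases.

*Phase 1: Freezing.* For every node $\nu$ of sort $s$, add existential *frozen* variables for the ports that $\nu$ computes. If $s$ is the root, add frozen variables for all signals as well.

By Tseytin's encoding there is a 3-CNF on the variables of $\nu$, its inputs, the frozen variables and new existential auxiliary variables with this property: the auxiliary variables can be set to satisfy it iff $\nu$ is valid and the frozen values are correct. Its size is $O(M+|T|)$ in case (i) and $2^{O(|T|)}$ in case (ii).

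For each variable or input $z$ of this formula, put $z^1=z$ and add existential copies $z^2,z^3$. Write the $h$-th literal of each clause over the $h$-th copies, repeating literals in short clauses. For each $z$, add the six clauses that forbid non-constant values of $(z^1,z^2,z^3)$. Call the result $K_\nu$.

Give each $z$ a *name* in $[n]^2$, with $n$ as small as possible. Inputs and frozen variables are named in the same way at all nodes of sort $s$.

*Phase 2: The test.* Abelard selects a *test* $(j,z_1,z_2,z_3)$, consisting of a *kind* $j\in[m+11]$ and three names. This is seven digits in all. The last eight kinds stand for the sign patterns of a clause, so each clause of $K_\nu$ corresponds to a test. A folded sort $s_j$ corresponds to the test of kind $j$ in which $z_1,z_2$ name its frozen *on* and *data* bits and $z_3=(1,1)$.

Four selectors follow. Selector $0$ selects the whole test. Selector $h\in[3]$ selects $z_h$. The universal variables of this phase belong to the root.

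*Phase 3: Registers.* Each node $\nu$ of sort $s$ gets existential variables $r_1,r_2,r_3$.

*The new nodes.* Call the following *direct*: the inputs of $\nu$, the first copies of the frozen ports for bystanders, and the first copies of the frozen signals. The node $\nu$ keeps its registers and its direct variables. It gets the following children, in addition to those of bystander sorts.

- Every non-direct variable $z^h$ of $K_\nu$ moves to a new *cell* of sort $w_h$. It keeps its quantifier and its position in the prefix. The cell listens to selector $h$, with the name of $z$ as its address. It is valid iff it escapes or its incoming data bit equals $z^h$.
- Every clause of $K_\nu$ gives a *clause node* of sort $s^+$. It listens to selector $0$, with the test of that clause as its address. It is valid iff it escapes or its incoming data bit is $1$.
- Every old child of a folded sort $s_j$ gets the sort $s^+$. It listens to selector $0$, with the test of $s_j$ as its address. If it escapes, it is valid and switches all its ports off. Otherwise it uses its old table. Its descendants keep their tables, and their sorts are transferred along the isomorphism with $S$.

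Unused ports are off.

Put $v_h=r_h$, with one exception: if $z_1$ names something direct, then $v_1$ is its value. The new node $\nu$ is always valid and computes these ports:

- the frozen port for each bystander;
- $(1,r_h)$ for $w_h$;
- for $s^+$, the port $(v_1,v_2)$ if $j\le m+3$, and otherwise $(1,b)$, where $b$ is the value of the clause with sign pattern $j$ under $(v_1,v_2,v_3)$.

*The new signals.* If the test has kind $j\le m+3$, then $s^+$ and its descendant sorts receive the old signals of the corresponding sorts in the subtree of $s_j$. Unspecified signals are $0$. In addition, $s^+$ receives the 14 clock bits of selector $0$, and $w_h$ receives the four clock bits of selector $h$.

If $s$ is not the root, its new signals describe the test. They give the sign pattern and whether $j\le m+3$. They say which direct variable or incoming port bit $z_1$ names, if any. They also say whether $z_1$ names an old signal of $s$, and give the value of that signal. All other sorts keep their signals. In case (i), "old signal" always means its frozen value.

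*Sizes.* Nodes of sort $s^+$ gain 14 guesses and 14 signals, which the additional child of $s^+$ pays for. Cells need five variables and four signals. A non-root node of sort $s$ needs at most $2\deg s+3$ variables and $2\deg s+8$ signals. Hence all capacities are respected.

The new circuitry has size $O(n+|T|)$. In case (i) it replaces the old circuit, and $n=O(\sqrt{M+|T|})$. In case (ii) it is added to the old circuit, and $n=2^{O(|T|)}$. The node counts follow from the size of $K_\nu$.

All new variables outside the root are existential and come after all old variables. In case (i), each old root variable moves to its own cell. So the layout remains regular.

*Correctness.* Fix an assignment to the old variables. We show that Eloise wins the three new phases iff the old layout accepts it. Note that a node of sort $s$ is active in the new layout iff it was active in the old one.

Suppose the assignment is accepted. Eloise freezes the correct values and satisfies $K_\nu$ at every active $\nu$. She lets all listeners with unselected addresses escape. She sets $r_h$ to the value of the $h$-th copy of the variable named $z_h$, if there is one. Then all cells of an active $\nu$ are valid. A caught clause node receives the value of its own clause, which is $1$. A caught old child receives its old port, and its subtree receives its old signals, so that subtree behaves as before. All other old nodes behave as before or are switched off. Eloise wins.

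Suppose instead that some node $\mu$ is active and invalid. If $\mu$ is not in the subtree of a node of sort $s$, it remains active and invalid. So let $\mu$ lie in the subtree of a node $\nu$ of sort $s$. There are two cases after Phase 1.

- *Some clause of $K_\nu$ is false.* Abelard selects its test. He catches its clause node and the cells of its non-direct variables, which is at most one listener per selector. Either one of these cells is invalid, or $v_1,v_2,v_3$ are the true values and the clause node is invalid.
- *$K_\nu$ is satisfied.* Then $\mu\ne\nu$, and the frozen values are correct. Let $\mu'$ be the child of $\nu$ on the path to $\mu$. If its sort is a bystander, $\mu$ remains active and invalid. Otherwise Abelard selects the test of its sort. He catches $\mu'$ and the two cells holding its port. Either one of these cells is invalid, or the subtree of $\mu'$ behaves as before and $\mu$ is active and invalid.

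In each case Abelard wins. ∎

## IV. Lower Bounds via Folding

A fold at the root takes roughly the square root of the cost, but adds a branch to the shape. Further folds merge such branches. We schedule the folds so that the final shape is independent of the input.

For $\beta=\omega^{\beta_1}+\dots+\omega^{\beta_r}$, let $T(\beta)$ be the shape whose root has three leaves and the subtrees $T(\beta_1),\dots,T(\beta_r)$. Then $T(\beta)^+=T(\beta+1)$. Define $U(\beta)$ in the same way, but with the subtrees $T(\beta_1+2),\dots,T(\beta_r+2)$.

**Observation IV.1.** *For a limit $\lambda$ and $z\ge1$, one fold turns $U(\lambda[z])$ into $U(\lambda)$. If $\lambda<\omega^\omega$, this fold is at the root.*

*Proof.* Follow the last terms of the nested normal forms of $\lambda$ until a term $\omega^{\beta+1}$ is reached. In $\lambda[z]$ this term is replaced by $z$ copies of $\omega^\beta$. Fold the corresponding $z$ subtrees. ∎

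**Lemma IV.2.** *A regular layout of shape $U(\gamma)$ and cost at most $M\ge4$ can be turned into an equivalent regular layout of shape $U(\gamma+1)$ and cost $O(|U(\gamma)|+t)$, where $t=\lceil\log\log M\rceil$. This takes $t+1$ folds, all at the root.*

*Proof.* Fold $t$ times with $m=0$. Each fold adds a subtree $T(1)$, so all shapes have size at most $\tau=|U(\gamma)|+8t$. By Lemma III.4(i) and induction, the cost after $i$ folds is at most $4\kappa^2\tau M^{2^{-i}}$. After $t$ folds it is $O(\tau)$. One more fold merges the $t$ copies of $T(1)$ into $T(2)$, which gives $U(\gamma+1)$. ∎

**Theorem IV.3.** *For every $\alpha<\varepsilon_0$ there are constants $j,d,x_0$ and a polynomial-time reduction with the following property. It maps a QBF of size $N$ to an equivalent CNF instance $Q$ and a deletion set $X$ into type $\forall^{\le1}\exists^*$ such that*
$$\mathsf{td}(G_Q-X)\le d\quad\text{and}\quad|X|\le\mathsf{tow}(j,x),$$
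*where $x=x_0$ or $H_\alpha(x-1)\le N$. If $\alpha<\omega^\omega$, then $X$ is a $d$-deletion set.*

*Proof.* Let $x_0$ be a large constant, at least every coefficient of $\alpha$. Consider a Hardy computation from $(\alpha,x)$ with $x\ge x_0$. The nesting depth of exponents never increases, and no coefficient ever exceeds the counter. Hence there is a constant $j_0$ such that $e(z)=\mathsf{tow}(j_0,z)$ bounds both the number of ordinals $\gamma$ that occur with counter at most $z$ and the sizes of their shapes $U(\gamma)$. Put $n(z)=\mathsf{tow}(j_0+3,z)$. Then
$$2^{2^{e(z)}}\le n(z-1)\qquad\text{and}\qquad n(z)\le2^{n(z-1)}.\tag{1}$$

We measure $N$ as circuit size and may assume $N>n(x_0)$. Let $y$ be least with $n(y)\ge N$. Let $x$ be the least integer with $x\ge x_0$ and $H_\alpha(x)\ge y$. Then $x\le y$, and either $x=x_0$ or $H_\alpha(x-1)<y\le N$.

Run the Hardy computation from $(\alpha,x)$ up to the first state $(\gamma,y)$ with counter $y$. View the input as a layout of shape $U(\gamma)$ with a single node. Now traverse the computation backwards. We maintain that, at the first state with counter $z$, the cost is at most $2n(z)$.

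- To undo the successor step from counter $z-1$ to $z$, apply Lemma IV.2. The cost becomes $O(e(z)+\log\log2n(z))$. By (1), this is at most $n(z-1)$.
- To undo a limit step at counter $z-1$, apply Observation IV.1. By Lemma III.4, each such fold adds at most $2^{O(e(z-1))}$ to the cost. There are at most $e(z-1)$ of them, so together they add at most $n(z-1)$.

We end with a layout of the fixed shape $U(\alpha)$ and cost at most $2n(x)$. Lemma III.2 gives $Q$ and $X$, with $j=j_0+4$. If $\alpha<\omega^\omega$, all folds were at the root, so all non-root nodes are children of the root.

It remains to bound the running time. By (1), we have $2^{2^{e(y)}}<N$ and $n(y)<2^N$. Finding $x$ and running the Hardy computation therefore takes polynomial time. The cost always stays $O(N)$. There are $O(e(y)\log N)$ folds at the root, and each adds $O(N)$ nodes. There are at most $e(y)$ other folds, and together they multiply the number of nodes by $2^{O(e(y)^2)}\le N$. Every table has size $2^{O(e(y))}\le N$. All layouts thus have polynomial size. ∎

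*Proof of Theorem I.3.* We may assume that $f$ is nondecreasing. If $f$ is provably total, so is $g(x)=f(\mathsf{tow}(x+1,x+1))$. Choose $\alpha$ such that $H_\alpha$ eventually dominates $g$, and apply Theorem IV.3. For all sufficiently large $x$,
$$f(|X|)\le f(\mathsf{tow}(j,x))\le g(x-1)\le H_\alpha(x-1)\le N.$$
For the remaining values of $x$, $f(|X|)$ is bounded by a constant. An algorithm as in (a) would therefore solve QSAT in polynomial time.

If $f$ is primitive recursive, so is $g$, and we can take $\alpha=\omega^r$. This gives (b). ∎

## V. Algorithms for Treedepth

A *$(k,a,d)$-instance* is a CNF instance whose variables are partitioned into a *hub* of size at most $k$ and any number of *parts*, subject to three conditions.

- Each clause is assigned to the hub or to a part. It uses only hub variables and variables of that part.
- Each part has type $\forall^{\le a}\exists^*$.
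- The existential variables of each part induce a graph of treedepth at most $d$.

A universal variable of a part is *private* in a strategy if no existential variable outside that part depends on it. A set $H$ of parts *suffices* if there is a winning strategy in which the universal variables of all parts outside $H$ are private.

**Theorem V.1.** *There is a computable function $B$ such that every true $(k,a,d)$-instance has a sufficient set of at most $B(k,a,d)$ parts.*

We prove this in two steps and then derive the algorithm.

### A. Fixing the Watched Parts in Advance

Fix a cut $t$. A part is *open* if it has a universal variable after $t$. All variables of an open part that precede $t$ are universal.

For a set $H$ of open parts, let $W(H)$ be the set of universal variables after $t$ that lie in the hub or in a part of $H$. An *$H$-policy* $\sigma$ gives values to the hub variables before $t$. It gives each existential hub variable after $t$ a function of the earlier variables of $W(H)$. If $|H|\le h$, there are at most $p(h)=2^{k2^{k+ah}}$ such policies.

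Let $C$ be a part and $\gamma$ an assignment to its variables before $t$. The pair $(C,\gamma)$ *accepts* $\sigma$ if Eloise can satisfy all clauses of $C$, given $\gamma$ and $\sigma$, with functions that depend only on earlier variables in $W(H)\cup C$. Let $\mathrm{Rej}(\sigma)$ be the set of open parts $C\notin H$ such that $(C,\gamma)$ fails to accept $\sigma$ for some $\gamma$.

Let $\beta$ assign the variables before $t$. If $\sigma$ agrees with $\beta$, always satisfies the hub clauses, and is accepted by every $(C,\beta|_C)$, then $H$ suffices for $Q[\beta]$. We also need a partial converse.

**Observation V.2.** *Suppose that a set $K$ of open parts suffices for $Q[\beta]$, and let $H$ be any set of open parts. Then some $H$-policy agrees with $\beta$, always satisfies the hub clauses, and is accepted by $(C,\beta|_C)$ for all $C\notin K\setminus H$.*

*Proof.* In the winning strategy, fix the remaining universal variables of the parts in $K\setminus H$ to $0$. ∎

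The next lemma replaces a set of parts that depends on the play by a set that does not.

**Lemma V.3.** *Let $Q$ be a true $(k,a,d)$-instance and $t$ a cut. Suppose that, for every assignment $\beta$ to the variables before $t$ with $Q[\beta]$ true, at most $b$ parts suffice for $Q[\beta]$. Then there are a set $H$ of parts and a winning strategy for $Q$ in which every universal variable after $t$ in a part outside $H$ is private. The size of $H$ is bounded by a computable function of $k,a,b$.*

*Proof.* We first construct sets $\emptyset=H_0\subseteq\dots\subseteq H_{b+1}$ of open parts, and a set of open *spare* parts outside $H_{b+1}$. Each spare part $C$ comes with an assignment $\gamma_C$ to its variables before $t$. We require:

> ($*$) For each $i\le b$ and each $H_i$-policy $\sigma$, either $\mathrm{Rej}(\sigma)\subseteq H_{i+1}$, or there are $b+1$ spare parts $C$ such that $(C,\gamma_C)$ does not accept $\sigma$.

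We show by induction on $r$ that a chain with $r$ steps and this property can be built from any initial set $H_0$ of size at most $h$. In total it uses at most $F_r(h)$ parts, counting the spare ones. Put $F_0(h)=h$. For $r\ge1$, put $p=p(h)$ and
$$m_0=0,\qquad m_{j+1}=m_j+F_{r-1}(h+pm_j)+p(b+1).$$
For some $j\le p$, no $H_0$-policy has $m_j<|\mathrm{Rej}(\sigma)|\le m_{j+1}$. Form $H_1$ by adding to $H_0$ all sets $\mathrm{Rej}(\sigma)$ of size at most $m_j$, and apply the induction hypothesis to $H_1$.

Every other $H_0$-policy $\sigma$ has $|\mathrm{Rej}(\sigma)|>m_{j+1}$. So for each of them in turn we can choose $b+1$ unused parts from $\mathrm{Rej}(\sigma)$ as spare parts, with suitable assignments. Thus $F_r(h)=m_{p+1}$ works.

We now describe the strategy, with $H=H_{b+1}$. Before $t$, Eloise follows a winning strategy for $Q$, but pretends that Abelard plays $\gamma_C$ in each spare part $C$. This produces an imagined assignment $\beta$ with $Q[\beta]$ true. The actual assignment $\beta'$ differs from $\beta$ only on spare parts.

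Let $K$ be a set of at most $b$ open parts that suffices for $Q[\beta]$. Choose $i\le b$ such that $K$ does not meet $H_{i+1}\setminus H_i$. Let $\sigma$ be the $H_i$-policy given by Observation V.2. Under $\beta$, at most $b$ parts fail to accept it. By ($*$), we get $\mathrm{Rej}(\sigma)\subseteq H_{i+1}$.

The spare parts and the parts of $K\setminus H_i$ are open and lie outside $H_{i+1}$. Hence they accept $\sigma$ under every assignment, and in particular under $\beta'$. Every other part accepts $\sigma$ under $\beta$, which agrees with $\beta'$ on that part. So $H_i$ suffices for $Q[\beta']$, and Eloise continues with the corresponding strategy. ∎

### B. Bounding the Watched Parts

*Proof of Theorem V.1.* We use induction on $a$. For $a=0$ the empty set suffices. Let $a\ge1$.

*Critical instances.* Suppose that a universal variable $u$ of a part $C$ is private in some winning strategy. We can then *expand* $u$. Replace the existential variables of $C$ by two copies at the same places in the prefix. Replace the clauses of $C$ by a copy with $u=0$ over the first set of variables, and a copy with $u=1$ over the second.

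The result is a true $(k,a,d)$-instance, since no edge joins the two copies. Conversely, a winning strategy for it gives one for the original instance in which $u$ is private: Eloise uses the copy indicated by $u$. She can do so because $u$ precedes the existential variables of $C$.

Expand as long as possible. The resulting instance $Q$ is *critical*: it is true, and no winning strategy has a private variable. The parts that still have universal variables suffice for the original instance. So it is enough to bound the number of universal variables in $Q$.

*A sequence of cuts.* Let $t_0$ be the end of the prefix. Given $t_i$, consider the parts that have exactly $a$ universal variables, all before $t_i$.

- If there is such a part, let $C_{i+1}$ be the one whose first universal variable is latest. Let $t_{i+1}$ be the cut immediately before that variable.
- Otherwise, let $t_{i+1}$ be the start of the prefix, and stop.

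Let $n_i$ be the number of universal variables after $t_i$. Take any assignment $\beta$ to the variables before $t_{i+1}$ such that $Q[\beta]$ is true. In $Q[\beta]$, move to the hub all universal variables after $t_i$, and also the first universal variable of $C_{i+1}$ if that part exists. By the choice of $t_{i+1}$, each part is left with at most $a-1$ universal variables. By induction, at most
$$b=B(k+n_i+1,\,a-1,\,d)+n_i+1$$
parts suffice for $Q[\beta]$ with its original partition.

Apply Lemma V.3 at $t_{i+1}$. Since $Q$ is critical, the resulting set $H$ contains all open parts. Hence $n_{i+1}\le g(n_i)$ for a nondecreasing function $g$ computable from $k,a,d$. In particular, $n_i\le g^i(0)$. It remains to bound the length of the sequence $C_1,C_2,\dots$.

*Comparing parts.* For each $C_i$, take an elimination forest of height at most $d$ on its existential variables, and add a dummy root. Label each vertex $y$ with a colour and a rank.

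- The *colour* of $y$ is the set of clauses of $C_i$ whose deepest existential variable is $y$. The dummy root takes the clauses with no existential variable of $C_i$. In a colour, hub variables are written by name, universal variables of $C_i$ by their position in $[a]$, and existential variables of $C_i$ by their depth.
- The *rank* of $y$ is the number of universal variables of $Q$ after $y$. The dummy root has rank $0$.

The colours come from a finite set determined by $k,a,d$. All ranks in $C_i$ are at most $g^i(0)$.

For vertices of equal depth, write $y\preceq y'$ if they have the same colour, the rank of $y$ is at most that of $y'$, and every child of $y$ is $\preceq$ some child of $y'$. Write $C\preceq C'$ if this holds for the dummy roots. In that case there is a map from the tree of $C$ to the tree of $C'$ that preserves parents and colours and does not decrease ranks.

By induction on the height and Higman's lemma, $\preceq$ is a wqo. Up to equivalence, only finitely many trees have ranks below a given bound, and they can be listed.

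Consider the finite sequences of such trees in which the $i$-th tree has ranks at most $g^i(0)$ and there is no ascending subsequence of length $2^a+1$. These sequences form a finitely branching tree without an infinite branch. By König's lemma that tree is finite, and exhaustive search computes its height. The following claim therefore completes the proof.

*Claim. The sequence $C_1,C_2,\dots$ has no ascending subsequence $D_0\preceq D_1\preceq\dots\preceq D_{2^a}$.*

Suppose it has one. The universal variables of these parts occupy disjoint intervals of the prefix, with those of $D_{2^a}$ first and those of $D_0$ last. Eloise runs a winning strategy on an imagined play, which agrees with Abelard's actual moves outside these parts.

She treats $D_{2^a},\dots,D_1$ in turn. Let $A\subsetneq\{0,1\}^a$ be the set of vectors that she has imagined for the previous ones. In the current part, she passes on Abelard's actual bits as long as they extend to a vector outside $A$. At the first bit for which this fails, she instead completes the preceding bits to a vector outside $A$. The imagined vector is always new. The actual vector either equals it or belongs to $A$.

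After $D_1$, all $2^a$ vectors have been imagined. In $D_0$ she imagines only zeros.

So for each $j$ there is an index $j'\ge j$ such that the vector imagined in $D_{j'}$ is the actual vector of $D_j$. She knows $j'$ once the universal variables of $D_j$ have been played, and thus before any of its existential variables. Let $\varphi$ be a map witnessing $D_j\preceq D_{j'}$. She gives each existential variable $y$ of $D_j$ the value of $\varphi(y)$ in the imagined play. This is legal: by the condition on ranks, every universal variable before $\varphi(y)$ also precedes $y$. All other existential variables get their own imagined values.

The clauses of $D_j$ are satisfied because their images are satisfied in the imagined play. All remaining clauses have the same values in both plays. So this strategy wins. The universal variables of $D_0$ are private in it, which contradicts criticality. ∎

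### C. The Algorithm

**Proposition V.4 ($\star$).** *Given $Q$, $k$ and $a$, one can find a deletion set of size at most $k$ into type $\forall^{\le a}\exists^*$, or report that none exists, in fpt time for the parameter $k+a+\mathsf{td}(G_Q)$.*

*Proof of Theorem I.1.* Find a smallest deletion set by Proposition V.4. Use it as the hub and the remaining components as the parts. This gives a $(k,a,d)$-instance with $d=\mathsf{td}(G_Q)$. Let $t$ be the start of the prefix, so that acceptance depends only on the part and the policy.

Start with $H=\emptyset$ and perform $B(k,a,d)+1$ rounds. In each round, list the $H$-policies that always satisfy the hub clauses and are accepted by all parts in $H$. If one of them is accepted by all parts, answer *true*. Otherwise, choose for each listed policy one part that does not accept it, and add all chosen parts to $H$. After the last round, answer *false*.

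The answer *true* is always correct. Suppose that $Q$ is true, and let $K$ be a sufficient set of open parts given by Theorem V.1. In each round, the policy of Observation V.2 is listed, and only parts of $K\setminus H$ can fail to accept it. So each round either answers *true* or adds a new member of $K$ to $H$. Hence the algorithm answers *true* in time.

A round increases $|H|$ by at most $p(|H|)$, so $|H|$ is bounded by a computable function of the parameter. To test acceptance, expand the at most $q=k+a|H|+a$ relevant universal variables. This gives a SAT instance with at most $2^q$ copies of each existential variable of the part. Its treedepth is at most $d2^q$, so it can be solved in fpt time. ∎

Corollary I.2(a) follows with $a=c$, since the treedepth is then at most $k+c$. Part (b) needs one further reduction rule, which is given in the appendix.

**Remark V.5.** For fixed $a$ and $d$, the proof that $k\mapsto B(k,a,d)$ is total uses explicit recursions and finitely many applications of Higman's and König's lemmas. These arguments are available in the theory $\mathrm{ACA}_0$, which is conservative over PA [18]. The dependence of our algorithm on $k$ is then provably total. Hence the constant $d$ in Theorem I.3(a) has to depend on $f$.

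## VI. Conclusion

QSAT is fpt in the primal treedepth when a few deletions leave components with a few leading universal variables, however these components are interleaved. The required parameter dependence exceeds every function that PA proves total, unless P = PSPACE. So the algorithm is a classification result, and no reformulation can give it a reasonable worst-case dependence.

*Techniques:* Both bounds come from the positions of existential variables among the later universal ones. The reduction uses these positions as addresses. The algorithm compares them by a wqo on trees of bounded height.

*Future Work:* Our induction needs the bound $a$, and we do not know whether it can be dropped. The smallest component size not covered by Corollary I.2(b) is three. It would also be interesting to find an fpt problem in NP with a lower bound like Theorem I.3.

## Appendix

*Proof of Lemma III.2.* Append existential variables for the gates and outputs of the root circuit, and for the ports computed by each non-root node. Encode the circuit by Tseytin clauses and require the root to be valid.

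For each non-root node, add clauses expressing the following: if its incoming *on* bit is $1$, then it is valid and its port variables agree with its table. These clauses involve a number of variables bounded in terms of $T$.

Given an accepted assignment, Eloise satisfies all clauses by computing the ports of active nodes and switching all other ports off. Conversely, the clauses force the correct ports and validity at all active nodes, from the root downwards.

Let $X$ consist of the old and new variables of the root. Outside $X$, each clause involves only one node and its parent. Each non-root node has boundedly many variables, and the tree of nodes has bounded height. This gives the bound on treedepth. It also bounds the component size when all non-root nodes are children of the root. The new variables are existential and innermost, so regularity gives the required type. ∎

*Proof of Proposition V.4.* Suppose a component does not have type $\forall^{\le a}\exists^*$. Then it contains either an existential variable and a later universal one, or $a+1$ universal variables. Every path in $G_Q$ has fewer than $2^{\mathsf{td}(G_Q)}$ vertices. So we can find in polynomial time a connected set of at most $(a+1)2^{\mathsf{td}(G_Q)}$ variables that contains such a witness. Every solution deletes one of them. Branch on this choice, to depth $k$. ∎

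*Proof of Corollary I.2(b).* A smallest $2$-deletion set $X$ can be found by branching on connected triples. Every component has type $\forall^{\le2}\exists^*$ unless it consists of an existential variable $y$ and a later universal variable $u$.

Group these exceptional components by their clauses, up to renaming $y$ and $u$. There are at most $2^{3^{|X|+2}}$ groups. In each group with more than three members, keep the three whose variables $y$ come first, and delete the others with their clauses.

Deleting clauses preserves truth. Conversely, suppose that Eloise wins the reduced formula. She follows her strategy with the following change in each reduced group. Among the kept components with a given value of $y$, she passes on the first value of $u$ that is played. For each later one she imagines the opposite of that first value. In a deleted component, she sets $y$ to the majority value of the three kept variables $y$.

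If a value of $y$ occurs in at least two kept components, it is paired with both values of $u$ in the imagined play. If it occurs in only one, that component is played faithfully. So every actual pair $(y,u)$ in the group occurs in a kept component of the imagined play, and all clauses are satisfied.

Finally, add the remaining exceptional components to $X$. The size of $X$ is still bounded by a function of the parameter, and Theorem I.1 applies. ∎
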